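\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Decr}{Dec_r}
\DeclareMathOperator{\Decl}{Dec_l}
\DeclareMathOperator{\Map}{Map}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Duplicial structure on higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study duplicial structure on the nerves of $(\infty,n)$-categories, extending the results of Garner, Lack and Slevin on categories and bicategories. Such a structure is determined up to homotopy by its values in dimensions below $n$. For every $n$ we characterize, by means of a universal property, the structures which preserve composition. For $n\le 3$ these are the only ones, while for $n=4$ there are others. For $n\ge6$ we show that the universal property, even together with horn-filling conditions up to any fixed dimension, does not characterize the general structure.
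\end{abstract}
\maketitle

\section{Introduction}

Duplicial objects were introduced by Dwyer and Kan \cite{DK} as a weakening of the cyclic objects of Connes \cite{Connes}. They are simplicial objects with operators $t\colon X_m\to X_m$ which interact with faces and degeneracies as the cyclic operators do, but which need not be invertible. The same structure can be presented by an extra degeneracy $\sigma\colon X_m\to X_{m+1}$.

Garner, Lack and Slevin \cite[Section~5]{GLS} asked which nerves carry duplicial structure, and gave the answer in dimensions one and two; see also \cite{Slevin}. On a category $C$, duplicial structure amounts to a left adjoint for the functor from $C$ to its fundamental groupoid. On a bicategory, it amounts to an arrow $\epsilon_x\colon tx\to x$ for each object $x$, together with suitably normalized right liftings of $\epsilon_x$ through all arrows into $x$. The two answers follow one pattern. For an $n$-category, the structure is determined by the values of $\sigma$ in dimensions below $n$, and these values need only satisfy a universal property.

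In this paper we find out how far that pattern persists. We work with $(\infty,n)$-categories in the form of complicial sets. This covers quasi-categories, nerves of bicategories, and Street nerves of strict $n$-categories. The duplicial identities are always required to hold strictly.

Our first goal is to treat an arbitrary duplicial structure, for arbitrary $n$. We show that it is determined up to homotopy by its values in dimensions below $n$, and that these values have the expected universal property. We also say exactly which values occur, in terms of an infinite family of horn-filling conditions (Theorem~\ref{thm:general} and Proposition~\ref{prop:unique}).

Our second goal is to replace this infinite family by the universal property. A simplicial map between nerves is only a lax functor, and we call a duplicial structure \emph{functorial} if $t$ preserves composition. Theorem~\ref{thm:functorial} characterizes the functorial structures for every $n$. Every duplicial structure is functorial when $n\le2$, and also when $n=3$ under the usual saturation condition. So in these dimensions we obtain a complete classification, which contains both theorems of \cite{GLS}. For example, a quasi-category admits duplicial structure if and only if its localization at all morphisms has a left adjoint. In particular, every Kan complex admits one.

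Our third goal is to decide whether functoriality can be dispensed with in general. It cannot. It is no longer automatic for $n=4$ (Example~\ref{ex:four}). For $n\ge6$ the pattern itself breaks down, even for strict $n$-categories, and the infinite family of Theorem~\ref{thm:general} cannot be cut off at any finite dimension (Theorem~\ref{thm:nofinite}). We do not know whether such a cut-off exists for non-functorial structures when $n=4$ or $5$.

Some of our methods have earlier sources. Degeneracies were constructed by filling horns in \cite{RS,Steimle}. The folding argument of Section~\ref{sect:functorial} adapts the decompositions of simplices used for strict nerves by Street \cite{Fillers} and Steiner \cite{SteinerNerves}. Strict contractions of $\omega$-categories, which are close relatives of functorial duplicial structures, are due to Burroni and to Ara and Maltsiniotis \cite{AM}; see \cite{ALM}. The duplicial objects of \cite{Heine} take values in stable $\infty$-categories, and concern a different question.

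\section{Duplicial sets and complicial sets}

This section fixes notation and recalls the two structures that we shall be relating. Nothing in it is new.

\subsection{Faces and horns}

We identify a face of $\Delta^N$ with its set of vertices, a subset of $[N]=\{0,\dots,N\}$. A face of codimension one is a \emph{facet}, and the $i$th facet is odd or even according as $i$ is. A face is \emph{spanning} if it contains both $0$ and $N$.

Let $H\colon A\to X$ be defined on a subcomplex $A$ of $\Delta^N$. We call the image of a face of $A$ a face of $H$, and write $d_iH$ for the restriction of $H$ to the part of $A$ in the $i$th facet. Unless we say otherwise, a \emph{horn of dimension $N$} is a map $\Lambda^N_N\to X$.

\subsection{Duplicial structure}

A \emph{duplicial structure} on a simplicial set $X$ consists of maps $\sigma\colon X_m\to X_{m+1}$, for $m\ge0$, which satisfy the following equations on $X_m$:
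\begin{equation}\label{eq:dup}
\begin{aligned}
d_0\sigma&=1, &\qquad d_{i+1}\sigma&=\sigma d_i\quad(0\le i<m),\\
s_0\sigma&=\sigma\sigma, & s_{i+1}\sigma&=\sigma s_i\quad(0\le i\le m).
\end{aligned}
\end{equation}
One passes between this and the formulation using $t$ by $t=d_{m+1}\sigma$ and $\sigma=ts_m$ \cite{DK}. The structure is a \emph{contraction} if moreover $t$ is constant on $X_0$ and $t=\sigma d_m$ on $X_m$ for $m>0$. An \emph{$r$-truncated} duplicial structure consists of the maps $\sigma$ for $m\le r$, subject to those instances of \eqref{eq:dup} which involve only these maps.

The decalages $\Decr X$ and $\Decl X$ both have $X_{k+1}$ as their set of $k$-simplices. They are obtained by discarding, respectively, the last and the first face and degeneracy maps. As observed in \cite{GLS}, $t$ is a simplicial map $\Decr X\to\Decl X$.

\subsection{Complicial sets}

Let $X$ be a simplicial set with a class of \emph{thin} simplices of positive dimension, containing the degenerate ones. A map to $X$ from a subcomplex of $\Delta^N$ is \emph{$j$-admissible} if it sends every face containing $\{j-1,j,j+1\}\cap[N]$ to a thin simplex. We say that $X$ is a (weak) \emph{complicial set} \cite{Verity,Riehl} if:
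\begin{enumerate}
\item[(C1)] every $j$-admissible map $\Lambda^N_j\to X$ extends to a $j$-admissible simplex;
\item[(C2)] if $u$ is a $j$-admissible simplex of dimension at least $2$, and those of $d_{j-1}u$ and $d_{j+1}u$ which exist are thin, then $d_ju$ is thin.
\end{enumerate}
By an \emph{$(\infty,n)$-category} we mean a complicial set in which all simplices of dimension greater than $n$ are thin. We assume saturation \cite{Riehl} only in Section~\ref{sect:three}, and then use only this instance of it:
\begin{enumerate}
\item[(C3)] if every face of a $5$-simplex containing $\{0,2\}$ or $\{1,3\}$ is thin, then so is every face containing $\{0,1\}$.
\end{enumerate}

A quasi-category is an $(\infty,1)$-category, with the invertible edges as its thin edges \cite{Joyal,Verity}. The nerve of a bicategory is an $(\infty,2)$-category \cite{Gurski}. The Street nerve \cite{Street} of a strict $\omega$-category is a saturated complicial set, in which a simplex is thin when its top cell is weakly invertible \cite{Loubaton}.

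For $0\le j<N$, call an inclusion $A\subseteq B$ of subcomplexes of $\Delta^N$ a \emph{$j$-extension} if each face in $B\setminus A$ contains $\{j-1,j+1\}\cap[N]$, and $B\setminus A$ is closed under inserting and deleting the vertex $j$.

\begin{lemma}\label{lem:ext}
If $A\subseteq B$ is a $j$-extension, then each $j$-admissible map from $A$ to a complicial set extends to a $j$-admissible map on $B$.
\end{lemma}

\begin{proof}
Choose $\tau$ minimal among the faces in $B\setminus A$ containing $j$. Every facet of $\tau$ lies in $A$ except for $\tau\setminus\{j\}$. So we may extend over $\tau$ by (C1). The remaining inclusion is again a $j$-extension, and we repeat.
\end{proof}

\section{Truncated structure and its extensions}\label{sect:general}

In this section and the next we fix $n\ge1$, an $(\infty,n)$-category $X$, and an $(n-1)$-truncated duplicial structure $\sigma$ on $X$. We begin by finding when $\sigma$ extends to a duplicial structure, and in how many ways.

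\subsection{Based horns}

A map to $X$ from a subcomplex of $\Delta^N$ is \emph{based} if each of its spanning faces $w$ of dimension at most $n$ satisfies $w=\sigma d_0w$. By \eqref{eq:dup}, the image of $\sigma$ is closed under taking spanning faces, and under degeneracies as far as they are covered by the truncation. So each simplex $\sigma c$ is based, as is each spanning face or degeneracy of a based simplex.

For $b\in X_m$ with $m\le n$, define a simplicial set $F(b)$ as follows. Its $k$-simplices are the maps $\Delta^k\star\Delta^m\to X$ which restrict to $b$ on $\Delta^m$ and which, for $0\le i<m$, restrict to $s_0^k\sigma d_ib$ on omitting the $i$th vertex of $\Delta^m$. Thus its vertices are the fillers of the horn
\begin{equation}\label{eq:Hb}
H_b=(b,\sigma d_0b,\dots,\sigma d_{m-1}b).
\end{equation}

If $a\in X_{n-1}$ then $F(a)$ is a quasi-category. Indeed, filling a map $\Lambda^k_j\to F(a)$ with $0<j<k$ is an extension problem along a $j$-extension. A face containing $j-1,j,j+1$ is degenerate if it omits a non-final vertex of $a$, and otherwise has dimension greater than $n$. So Lemma~\ref{lem:ext} applies.

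We say that $\sigma$ is \emph{universal} if $\sigma a$ is an initial object of $F(a)$ for every $a\in X_{n-1}$. This means that each map $\partial\Delta^k\to F(a)$, with $k\ge1$ and first vertex $\sigma a$, extends to $\Delta^k$ \cite{Joyal}.

\begin{lemma}\label{lem:sphere}
The structure $\sigma$ is universal if and only if, for all $k\ge1$ and $N=n+k$, every based horn $H$ of dimension $N$ with $d_rH$ in the image of $s_0^k$ for $k<r<N$ has a filler.
\end{lemma}

\begin{proof}
A map $\partial\Delta^k\to F(a)$ is a horn of dimension $N$ with $a$ on its last $n$ vertices, and with $d_rH=s_0^k\sigma d_{r-k-1}a$ for $k<r<N$. A spanning face of dimension at most $n$ either lies in one of these facets or is $\{0,k+1,\dots,N\}$. So $H$ is based just when the first vertex of the map is $\sigma a$.

Conversely, let $H$ be based, with $a$ on its last $n$ vertices and with $d_rH=s_0^kw_r$. Then $w_r$ is a spanning face of dimension $n-1$, and so equals $\sigma d_{r-k-1}a$.
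\end{proof}

\subsection{Existence}

\begin{theorem}\label{thm:general}
The truncated structure $\sigma$ extends to a duplicial structure on $X$ if and only if every based horn of dimension greater than $n$ has a filler. In that case $\sigma$ is universal.
\end{theorem}

\begin{proof}
Suppose that $\sigma$ has been extended, and let $H$ be a based horn of dimension $N>n$. Let $A$ be the union of the facets $1,\dots,N$ of $\Delta^{N+1}$. By \eqref{eq:dup} there is a map $T\colon A\to X$ with $d_{i+1}T=\sigma d_iH$ for $0\le i<N$, and it has $d_0T=H$. The faces missing from $A$ are those containing $\{1,\dots,N\}$, so $A\subseteq\Delta^{N+1}$ is a $0$-extension.

Let $\rho$ be a face of $A$ of dimension at most $n$ which contains $\{0,1\}$. Then $T$ sends $\rho\cup\{N+1\}$ to $\sigma w$, where $w$ is a spanning face of $H$ of dimension at most $n$. Since $w$ is in the image of $\sigma$, we have $\sigma w=s_0w$, and so $\rho$ is sent to a degenerate simplex. Thus $T$ is $0$-admissible. By Lemma~\ref{lem:ext} it extends to $\Delta^{N+1}$, and $d_0T$ is then a filler of $H$. Universality follows by Lemma~\ref{lem:sphere}.

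For the converse, suppose that we have extended $\sigma$ to an $(m-1)$-truncated structure, where $m\ge n$. For $b\in X_m$, the horn $H_b$ of \eqref{eq:Hb} is defined and based. Write $s_{-1}=\sigma$. The new instances of \eqref{eq:dup} ask that $\sigma b$ fill $H_b$, and that $\sigma b=s_{i+1}\sigma c$ whenever $b=s_ic$ with $-1\le i<m$.

If $b=s_ic$ then $s_{i+1}\sigma c$ does fill $H_b$. Its $0$th facet is $b$, and for $0\le l<m$ we have
\[
d_{l+1}s_{i+1}\sigma c=
\begin{cases}
s_i\sigma d_lc=\sigma s_{i-1}d_lc & \text{if } l<i,\\
\sigma c & \text{if } l=i \text{ or } l=i+1,\\
s_{i+1}\sigma d_{l-1}c=\sigma s_id_{l-1}c & \text{if } l>i+1,
\end{cases}
\]
which in each case is $\sigma d_lb$.

Moreover, $H_b$ has at most one degenerate filler. For let $u=s_pv$ and $u'=s_qv'$ be fillers, with $p\le q\le m$. If $p=q$ then $v=d_pu=d_pu'=v'$. If $p<q$ then $u=s_pd_pu'=s_qs_pd_pv'$, and so $u=s_qd_qu=s_qd_qu'=u'$.

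We may therefore put $\sigma b=s_{i+1}\sigma c$ when $b$ has the form $s_ic$, and choose any filler of $H_b$ otherwise.
\end{proof}

\subsection{Uniqueness}

Let $U$ be the simplicial set whose $k$-simplices are the based $(k+2)$-simplices of $X$, with face and degeneracy maps $d_{i+1}$ and $s_{i+1}$ for $0\le i\le k$. Taking the first and the last face gives maps $U\to\Decr X$ and $U\to\Decl X$. Any extension of $\sigma$ is a section of the former, and its composite with the latter is the corresponding $t$.

\begin{proposition}\label{prop:unique}
Suppose that $\sigma$ extends to a duplicial structure. Then $U\to\Decr X$ is a trivial fibration, so that all the extensions are vertices of one contractible Kan complex of sections. If $X$ is the nerve of a bicategory and $n=2$, or the nerve of a strict $n$-category, then there is only one extension.
\end{proposition}

\begin{proof}
A lifting problem against $\partial\Delta^k\to\Delta^k$ is a based horn $H$ of dimension $k+2$, and a solution is a based filler. If $k+2\le n$ then $\sigma d_0H$ is such a filler. Otherwise there is a filler by Theorem~\ref{thm:general}, and it is automatically based.

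The nerves in question have the following property, by the uniqueness of thin fillers: if $w$ has dimension greater than $n$, and $d_iw$ is in the image of $s_0$ for all $i\ge2$, then $w$ is in the image of $s_0$. Let $\sigma$ and $\sigma'$ be extensions which agree below dimension $m\ge n$. For $b\in X_m$ put $w=\sigma\sigma'b$. Then $d_0w=\sigma'b$ and $d_1w=\sigma b$, while $d_iw=s_0\sigma d_{i-2}b$ for $2\le i\le m+1$. Applying the property first to $d_{m+2}w$ and then to $w$, we find that $\sigma'b=\sigma b$.
\end{proof}

\section{Functorial structure}\label{sect:functorial}

We now turn to the main existence theorem. Its proof converts an arbitrary based horn, in a sequence of steps, into one of the special horns of Lemma~\ref{lem:sphere}.

\subsection{Preservation of composition}

A duplicial structure, possibly truncated, is \emph{functorial} if $\sigma e$ is $(j+1)$-admissible whenever $e\in X_m$ is $j$-admissible, $0<j<m-1$, and $\sigma e$ is defined. These simplices $e$ are the ones which witness composition in $\Decr X$. For an untruncated structure, the condition says that $t\colon\Decr X\to\Decl X$ takes them to simplices witnessing composition in $\Decl X$.

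Our $(n-1)$-truncated $\sigma$ is \emph{closed under composition} if, for each $j$-admissible $e\in X_n$ with $0<j<n-1$, the horn $H_e$ has a $(j+1)$-admissible filler. In other words, $\sigma d_je$ should be a composite of $\sigma d_{j-1}e$ and $\sigma d_{j+1}e$.

Functoriality of an $(n-1)$-truncated structure is vacuous for $n\le3$, and closure under composition is vacuous for $n\le2$.

\begin{lemma}\label{lem:basedext}
Suppose that $\sigma$ is functorial and closed under composition. Let $1<j<N-1$, and let $A\subseteq B$ be a $j$-extension in $\Delta^N$ for which $B\setminus A$ is also closed under inserting and deleting $N$. Then each based $j$-admissible map $A\to X$ extends to a based $j$-admissible map $B\to X$.
\end{lemma}

\begin{proof}
Choose $\tau$ minimal among the faces in $B\setminus A$ containing $j$ and $N$. The faces of $\tau$ not in $A$ are $\tau$, $\tau\setminus\{j\}$, $\tau\setminus\{N\}$ and $\tau\setminus\{j,N\}$. By induction it is enough to extend over these four.

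If $0\notin\tau$ or $\dim\tau>n+1$, then none of the four is a spanning face of dimension at most $n$, and we use Lemma~\ref{lem:ext}.

Otherwise let $e$ be the image of $\tau\setminus\{0\}$. It is admissible at the vertex $j$, which is neither its first vertex nor one of its last two. The facets $\tau\setminus\{i\}$ with $i\ne0,j,N$ are spanning and have dimension at most $n$, so their images agree with $H_e$. Send $\tau$ to $\sigma e$ if $\dim\tau\le n$, and to an admissible filler of $H_e$ if $\dim\tau=n+1$. In both cases the extended map is $j$-admissible. It is based because $\tau\setminus\{j\}$ is sent into the image of $\sigma$.
\end{proof}

\subsection{Folding}

For $1\le r<N$, call a horn $H$ of dimension $N$ \emph{$r$-flat} if $d_rH$ lies in the image of $s_0^{r-1}$. Every horn is $1$-flat.

\begin{lemma}\label{lem:fold}
Suppose that $\sigma$ is functorial and closed under composition. Let $1\le j\le N-2$ and $R\subseteq\{j+2,\dots,N-1\}$. Let $H$ be a based horn of dimension $N$ which is $j$-flat, and $r$-flat for all $r\in R$. Then there is a based horn $H'$ of dimension $N$ which is $(j+1)$-flat, and $r$-flat for all $r\in R$, such that $H$ has a filler if $H'$ does.
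\end{lemma}

\begin{proof}
Let $B$ consist of the faces of $\Delta^{N+1}$ containing neither $[N]\setminus\{j\}$ nor $[N]\setminus\{j+1\}$. Let $A\subseteq B$ consist of those which omit at least one element of
\[
S=\{j,j+2\}\cup\{r+1: r\in R\}.
\]
The codegeneracy $[N+1]\to[N]$ identifying $j-1$ with $j$ carries $A$ into $\Lambda^N_N$. So we may define $T=s_{j-1}H$ on $A$, and this map is based.

A face of $A$ containing $j,j+1,j+2$ omits $r+1$ for some $r\in R$. It is therefore sent to a face of $d_rH$ containing the vertices $j$ and $j+1$, or to a degeneracy of one, and this is degenerate by $r$-flatness. Hence $T$ is $(j+1)$-admissible.

The faces in $B\setminus A$ are those which contain $S$ but not $[N]\setminus\{j+1\}$. So $A\subseteq B$ is a $(j+1)$-extension, and $B\setminus A$ is closed under inserting and deleting $N+1$. By Lemma~\ref{lem:basedext}, $T$ extends to a based $(j+1)$-admissible map on $B$. This map is also $j$-admissible. For a face containing $j-1,j,j+1$ either contains $j+2$, or lies in $A$ and is sent to a degenerate simplex.

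We have $d_jT=H$, and we put $H'=d_{j+1}T$, which is again a based horn. For $r=j+1$ and for $r\in R$,
\[
d_rH'=d_{j+1}d_{r+1}T=d_{j+1}s_{j-1}d_rH=s_{j-1}d_jd_rH.
\]
If $r\in R$, this equals $d_rH$ by $r$-flatness. If $r=j+1$, write $d_jH=s_0^{j-1}w$, so that it equals $s_{j-1}d_jd_jH=s_0^jd_1w$. Thus $H'$ has the required flatness.

Finally, a filler of $H'$ extends $T$ over the $(j+1)$st facet, and the extended map is still $j$-admissible. The faces which remain are those containing $[N]\setminus\{j\}$, so Lemma~\ref{lem:ext} extends $T$ to $\Delta^{N+1}$. Its $j$th facet is a filler of $H$.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:functorial}
Let $X$ be an $(\infty,n)$-category. An $(n-1)$-truncated duplicial structure $\sigma$ on $X$ extends to a functorial duplicial structure if and only if it is functorial, closed under composition, and universal. In that case every extension is functorial, and the extension is unique in the sense of Proposition~\ref{prop:unique}.
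\end{theorem}

\begin{proof}
The first two conditions are clearly necessary, and the third is so by Theorem~\ref{thm:general}. Suppose that all three hold. Let $H$ be a based horn of dimension $N=n+k$, with $k\ge1$. For $r=N-1,N-2,\dots,k+1$ in turn, apply Lemma~\ref{lem:fold} with $R=\{r+1,\dots,N-1\}$ and with $j=1,\dots,r-1$ successively. The result is a based horn which is $r$-flat for all $k<r<N$. It has a filler by Lemma~\ref{lem:sphere}, and hence so does $H$. By Theorem~\ref{thm:general}, $\sigma$ extends.

Now take any extension, and let $e\in X_m$ be $j$-admissible, with $0<j<m-1$. We must show that $\sigma e$ is $(j+1)$-admissible. This is given if $m<n$.

If $m=n$, let $u$ be a $(j+1)$-admissible filler of $H_e$. Since $u$ and $\sigma e$ fill the same horn, and $\sigma e$ is thin, we need only show that $te$ is thin. The $(n+1)$-simplex $w=tu$ has $d_0w=d_{n+1}u$ and $d_1w=te$, and its other facets lie in the image of $s_0$. So $w$ is $1$-admissible, with $d_0w$ and $d_2w$ thin. By (C2), $te$ is thin.

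If $m>n$, consider a face of $\sigma e$ of dimension at most $n$ which contains $j,j+1,j+2$. Either it is a face of $e$, or it is a face of $\sigma e'$, where $e'$ is a face of $e$ of dimension at most $n$ containing $j-1,j,j+1,m$. It is thin by admissibility of $e$ in the first case, and by what we have already proved in the second.
\end{proof}

\section{Low dimensions}

For $n\le2$, universality is the only condition in Theorem~\ref{thm:functorial} which is not vacuous, and it is necessary by Theorem~\ref{thm:general}. So all duplicial structures are functorial, and the theorem classifies them. We spell this out, and then show that the classification is also complete for $n=3$.

\subsection{Duplicial structure on quasi-categories}

For a quasi-category $X$, write $p\colon X\to|X|$ for its localization at all morphisms. We use standard facts about slices and adjunctions from \cite{Lurie}.

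\begin{theorem}\label{thm:one}
For a quasi-category $X$, the following are equivalent:
\begin{enumerate}[(a)]
\item $X$ admits a duplicial structure;
\item each slice $X_{/x}$ has an initial object;
\item $p\colon X\to|X|$ has a left adjoint.
\end{enumerate}
Any choice of initial objects $\epsilon_x\colon tx\to x$ is the restriction to $X_0$ of a duplicial structure, which is unique in the sense of Proposition~\ref{prop:unique}.
\end{theorem}

\begin{proof}
A $0$-truncated structure is a choice of an edge $\epsilon_x$ into each vertex $x$, and $F(x)=X_{/x}$. This gives the equivalence of (a) and (b), and the last assertion.

For $u\colon c\to b$ and $g\colon a\to b$, the space of maps $u\to g$ in $X_{/b}$ is the homotopy fibre of $\Map(c,a)\to\Map(c,b)$ over $u$. So $\Map(c,-)$ inverts all morphisms just when every morphism $c\to b$ is initial in $X_{/b}$. If $i\dashv p$, then $\Map(ipx,-)\simeq\Map(px,p-)$ inverts all morphisms, and the counit $ipx\to x$ is initial. Thus (c) implies (b).

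Assume (b). For $u\colon c\to b$, the slice $X_{/c}$ is equivalent to the slice of $X_{/b}$ over $u$. Since $X_{/b}$ has an initial object, composition with $u$ preserves and reflects initial objects. Taking $u=\epsilon_x$ shows that the identity of $tx$ is initial in $X_{/tx}$. It follows that every morphism $tx\to b$ is initial in $X_{/b}$, so that $\Map(tx,-)$ inverts all morphisms.

The full subcategory $G$ on the objects $tx$ is therefore a Kan complex, by the Yoneda lemma, and the $\epsilon_x$ exhibit it as coreflective. The coreflection $X\to G$ has a fully faithful left adjoint, so it is the localization at the morphisms that it inverts. These are all the morphisms, which proves (c).
\end{proof}

\subsection{Duplicial structure on $(\infty,2)$-categories}

Let $\epsilon$ and $f$ be edges with the same target. The triangles $u$ with $d_0u=f$ and $d_1u=\epsilon$ are the vertices of a quasi-category, defined as $F(f)$ was. We call an initial object of it a \emph{right lifting} of $\epsilon$ through $f$.

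In the nerve of a bicategory, with the conventions of \cite{GLS}, such a triangle is a $2$-cell $\phi\colon fg\Rightarrow\epsilon$. An edge from $(g,\phi)$ to $(g',\phi')$ is a $2$-cell $\psi\colon g'\Rightarrow g$ with $\phi'=\phi\circ f\psi$. So our definition agrees with the usual one. Theorem~\ref{thm:functorial} now reads as follows.

\begin{theorem}\label{thm:two}
Let $X$ be an $(\infty,2)$-category. Suppose given
\begin{enumerate}[(a)]
\item for each vertex $x$, an edge $\epsilon_x\colon tx\to x$;
\item for each edge $f\colon a\to x$, a triangle $\epsilon_f$ with $d_0\epsilon_f=f$ and $d_1\epsilon_f=\epsilon_x$;
\end{enumerate}
such that $\epsilon_{s_0x}=s_1\epsilon_x$ and $\epsilon_{\epsilon_x}=s_0\epsilon_x$. These data extend to a duplicial structure if and only if each $\epsilon_f$ is a right lifting of $\epsilon_x$ through $f$. Every duplicial structure arises in this way, and the extension is unique in the sense of Proposition~\ref{prop:unique}.
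\end{theorem}

For nerves of categories and bicategories the extension is strictly unique, and Theorems~\ref{thm:one} and~\ref{thm:two} give back the two characterizations of \cite{GLS}.

\subsection{Duplicial structure on $(\infty,3)$-categories}\label{sect:three}

\begin{theorem}\label{thm:three}
Every duplicial structure on a saturated $(\infty,3)$-category is functorial. Thus a $2$-truncated structure extends to a duplicial structure if and only if it is universal and closed under composition.
\end{theorem}

\begin{proof}
Let $\sigma$ be a duplicial structure and $e$ a $1$-admissible $3$-simplex. By Theorems~\ref{thm:general} and~\ref{thm:functorial}, it is enough to show that $te$ is thin. We give names to vertices, and call those of $e$ by the names $p,q,r,x$.

Let $G$ be the simplicial set whose $k$-simplices are the simplices $(y_0\dots y_kpqrx)$ of $X$ which restrict to $e$ on $(pqrx)$, to $s_0^k\sigma d_0e$ on omitting $p$, and to $s_0^k\sigma d_2e$ on omitting $r$. It is a quasi-category, by the argument used for $F(a)$. One vertex of $G$ is $v=\sigma e$. By Lemma~\ref{lem:ext} there is a vertex $u$ which is admissible at $q$, and $\sigma u$ is an edge $v\to u$. We shall show that this edge is invertible.

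Any endomorphism $\gamma$ of $v$ is homotopic to the identity, by means of the $2$-simplex $\sigma\gamma$ of $G$. The same is true for an endomorphism $\gamma$ of $u$. Indeed, the map $\partial\Delta^2\to G$ with edges $\gamma,s_0u,s_0u$ is admissible at $q$, since the faces of dimension at most $3$ containing $p,q,r$ are faces of $u$. Its missing faces are those containing $y_0,y_1,y_2,p,r$, so Lemma~\ref{lem:ext} fills it.

It remains to find an edge $u\to v$. We apply Lemma~\ref{lem:ext} three times.
\begin{enumerate}[(i)]
\item Construct $M$ on $(y_1y_2pqrx)$, admissible at $p$, which is $v$ on omitting $y_2$ and $s_0d_2v$ on omitting $q$. It is also admissible at $y_2$, since a face containing $y_1,y_2,p$ either contains $q$ or is degenerate.
\item Construct $M'$ on $(y_0y_2pqrx)$, admissible at $q$, which is $u$ on omitting $y_2$, and is $d_0M$, $d_2M$, $d_4M$ on omitting $y_0$, $p$, $r$ respectively. These data are compatible because $u$ and $v$ are both vertices of $G$. They are admissible at $q$ because a given face containing $p,q,r$ either lies in $u$, or is a face of $M$ containing $y_2,p,q$.
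\item Construct $T$ on $(y_0y_1y_2pqrx)$, admissible at $y_2$, which is $M$, $M'$, $s_0d_2M$, $s_0d_4M$ on omitting $y_0$, $y_1$, $p$, $r$ respectively. These data are admissible at $y_2$ because $M$ is.
\end{enumerate}
The facet of $T$ omitting $y_2$ is an edge $u\to v$ of $G$. So $\sigma u$ is invertible.

By \cite{Joyal} there is now a $3$-simplex of $G$ with $\sigma u$ as its edge $01$, and with the edges $02$ and $13$ degenerate. Consider its restriction to $(y_0y_1y_2y_3pr)$. A face containing $y_0,y_2$ or $y_1,y_3$ is either degenerate or of dimension at least $4$. By (C3), the face $(y_0y_1pr)$ of $\sigma u$ is thin.

The face $tu=(y_0y_1pqr)$ of $\sigma u$ is therefore $1$-admissible, since its faces containing $y_0,y_1$ and omitting $r$ are degenerate. Its $0$th facet is thin by the choice of $u$, and its $2$nd is degenerate. By (C2) its $1$st facet, which is $te$, is thin.
\end{proof}

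\section{Higher dimensions}

We finish with two constructions which show what goes wrong above dimension three. Both use Street nerves, with the conventions of \cite{Street,SteinerNerves}.

A simplex of $NC$ assigns to each face a cell of the same dimension. The source of this cell is a composite of the cells assigned to the odd facets, whiskered by cells assigned to faces of these facets. The target is formed in the same way from the even facets. The target $1$-cell is the composite of the consecutive edges.

\subsection{A structure which is not functorial}

\begin{example}\label{ex:four}
Let $C'$ be the $3$-category freely generated by arrows $f,f'\colon y\to a$ and $g\colon a\to c$, by $2$-cells $\phi,\phi'\colon f\to f'$, and by a $3$-cell $\gamma\colon\phi\to\phi'$. Let $K$ be the chain complex with the generators as its basis, and with boundary given by target minus source. By \cite{Steiner}, an $m$-simplex of $NC'$ is an augmentation-preserving chain map to $K$, from the normalized chains on $\Delta^m$, which sends faces to sums of basis elements.

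Define $h\colon K\to K$ by
\[
ha=f,\qquad hc=f+g,\qquad hf'=\phi,\qquad h\phi'=\gamma,
\]
and by $0$ on the other basis elements. Then $hh=0$, and $h$ is a chain homotopy from the constant map at $y$ to the identity. We obtain a contraction of $NC'$ by letting $\sigma b$ have a new first vertex $y$, and send the cone $0\star\tau$ on a face $\tau$ to $h(b\tau)$.

Form $C$ from $C'$ by freely adjoining a $3$-cell $\delta\colon g\phi\to g\phi'$ and a $4$-cell $\delta\to g\gamma$. A simplex of $NC$ is a simplex of $NC'$ with a choice of $g\gamma$ or $\delta$ for each $3$-face sent to $g\gamma$. The only condition is that no $4$-face should have source $g\gamma$ and target $\delta$.

Lift $\sigma$ to $NC$ by choosing $\delta$ on all such $3$-faces containing the new vertex. This respects the condition. For suppose that a $4$-face containing the new vertex has source lying over $g\gamma$. Its odd facets contain its first and last vertices, so one of them is sent to $g\gamma$ in $C'$, and hence to $\delta$ in $C$. The identities \eqref{eq:dup} still hold, since no choices are made on degenerate faces.

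Now let $b$ have vertices $y,y,a,c$, with
\begin{gather*}
b(02)=f,\quad b(12)=f',\quad b(23)=g,\quad b(03)=f+g,\\
b(13)=f'+g,\quad b(012)=b(013)=\phi',
\end{gather*}
and with the other faces of positive dimension sent to $0$. It is $2$-admissible. The top cell of $\sigma b$ has source $\delta$, coming from $\sigma d_2b$. It has target $g\gamma$, coming from $\sigma d_3b$ whiskered by $g$. So $\sigma b$ is not thin. But $e=s_3b$ is a $2$-admissible $4$-simplex with $te=\sigma b$. Thus this duplicial structure on the saturated $(\infty,4)$-category $NC$ is not functorial.
\end{example}

\subsection{The absence of a finite criterion}

\begin{theorem}\label{thm:nofinite}
Let $m\ge n\ge6$. There is a strict $m$-category, whose cells of dimension greater than $n$ are invertible, with an $(n-1)$-truncated duplicial structure $\sigma$ on its nerve such that:
\begin{enumerate}[(a)]
\item $\sigma$ is universal;
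\item every based horn of dimension $N$, for $n<N\le m+1$, has a unique filler;
\item $\sigma$ does not extend to a duplicial structure.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct the $m$-category in three stages, then define $\sigma$, and finally examine its based horns.

\emph{The $2$-category $B$.} Its objects are $0,\dots,m+1$. An arrow $i\to j$ is a subset of $\{i,\dots,j\}$ containing $i$ and $j$. Composition is union, and the $2$-cells are the inclusions. A simplex of $NB$ is determined by its edges. There is a contraction of $NB$ which prefixes the vertex $0$ to a simplex, joining it to each vertex $j$ by the arrow $\{0,j\}$.

\emph{The $n$-category $C_0$.} Its objects and arrows are those of $B$, and we colour them white. A $2$-cell is a $2$-cell of $B$ together with a colour, white or black. For $3\le k<n$, a $k$-cell is a parallel pair of $(k-1)$-cells together with a colour, which must be black if either of the pair is black. An identity has the colour of the cell on which it sits, and a composite is black just when one of its factors is.

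Between parallel $(n-1)$-cells there is exactly one $n$-cell, unless the source is black and the target white, when there is none. An $n$-cell has the colour of its target, so that the rule for composites continues to hold.

A simplex of $NC_0$ is thus a simplex of $NB$ with a colouring of its faces, such that:
\begin{itemize}
\item vertices and edges are white;
\item a face containing a black face is black;
\item a black face of dimension at least $n$ contains a black face of dimension less than $n$;
\item an $n$-face with a black odd facet has a black even facet.
\end{itemize}
In particular, it is determined by its faces of dimension less than $n$.

\emph{The $m$-category $C$.} Call a cell of $C_0$ \emph{special} if it is white and its target $1$-cell contains $\{1,\dots,m+1\}$. Replace each special $m$-cell by two copies, of \emph{weights} $0$ and $1$ in $\mathbb Z/2$. Identities and non-special cells have weight $0$, and the weight of a special composite is the sum of the weights of its factors.

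In a special composite, every partial composite having a special factor is itself special. So the weight of a special iterated composite is the sum of the weights of all its factors, and the axioms for an $m$-category follow. A simplex of $NC$ is a simplex of $NC_0$ with a weight on each special $m$-face, such that the weights of the facets of each special $(m+1)$-face sum to $0$.

\emph{Two contractions.} Let $E$ be a set of arrows of $B$ containing no identity and no arrow $\{0,j\}$. Lift the contraction of $NB$ to $NC_0$ by declaring the cone $0\star\tau$ to be black just when $\tau$ is black or has an edge in $E$.

The first three conditions on colourings are clear. For the fourth, suppose that $\tau$ has dimension $n-1\ge5$ and that $0\star\tau$ has a black facet. If $\tau$ is black, then it is the required even facet. Otherwise $\tau$ has an edge in $E$. This edge misses one of the vertices $1,3,5$ of $\tau$, say $l$, and then the $(l+1)$st facet $0\star d_l\tau$ is black. Since $E$ contains neither the identities nor the new edges, the identities for a contraction hold. Call this contraction $\sigma_E$.

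Write $\sigma_1$ for $\sigma_E$ when $E$ is the set of arrows with at least three elements, and $\sigma_2$ when $E$ is as large as possible. For $\sigma_1$, a cone $0\star\tau$ can be special only if all of $1,\dots,m+1$ are vertices of $\tau$. For $\sigma_2$, no cone is special. So $\sigma_2$ lifts uniquely to $NC$, and $\sigma_1$ lifts uniquely on simplices which miss one of the objects $1,\dots,m+1$.

\emph{The truncated structure.} Adjoin to $C$ a new terminal object $z$, with no arrows to the old objects. The nerve of the result is $X=NC\star\Delta^0$, which is an $(\infty,n)$-category. Its simplices have the form $b\star z^l$, where $b$ may be empty. Put
\[
\sigma b=\sigma_2b,\qquad \sigma(b\star z^l)=\sigma_1b\star z^l\quad(l\ge1),
\]
reading $\sigma_1\emptyset$ as the vertex $0$. These formulas are defined in dimensions up to $m$. They satisfy \eqref{eq:dup}, because $\sigma_1$ and $\sigma_2$ are contractions and none of the operators applied to a simplex in \eqref{eq:dup} changes its last vertex. We take the $(n-1)$-truncation.

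\emph{The based horns.} Let $H$ be a based horn of dimension $N>n$. There are three cases.

If the last two vertices of $H$ are $z$, then $H$ clearly has a unique filler.

If the last vertex is in $C$, then each face of dimension less than $n$ which contains $0$ lies in a spanning face of dimension at most $n$. So the image of $H$ in $NC_0$ is the horn of $\sigma_2d_0H$, and this simplex is its only filler. No face containing $0$ is special, so $H$ has a unique filler.

If only the last vertex is $z$, then $H$ amounts to a map $\partial\Delta^{N-1}\to NC$, with $0$th facet $c$, say. As before, the image in $NC_0$ has $\sigma_1c$ as its only filler. If $c$ misses one of the objects $1,\dots,m+1$, then no face containing $0$ is special, and $H$ has a unique filler. This happens when $N\le m+1$, since $c$ has $N-1$ vertices. It also happens for the horns of Lemma~\ref{lem:sphere}, in which all but the last $n$ vertices are $0$. We have now proved (a) and (b).

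Finally, let $c$ be the white $m$-simplex with vertices $1,\dots,m+1$, with two-element sets as its edges, and with weight $1$. The horn $H_{c\star z}$, formed using the formulas above, is based and has dimension $m+2$. A filler would give a lifting of $\sigma_1c$ to $NC$. But $\sigma_1c$ is a special $(m+1)$-simplex whose only special facet is $c$, and $c$ has weight $1$. So there is no filler, and (c) follows from Theorem~\ref{thm:general}.
\end{proof}

\begin{remark}
Taking $m=n$ gives a strict $n$-category in which the universal property holds, and determines $\sigma$ uniquely in dimension $n$, but does not lead to a duplicial structure. The assumption $n\ge6$ was used only to find an odd vertex of an $(n-1)$-simplex lying outside a given edge. We have not been able to decide whether Theorem~\ref{thm:nofinite} has an analogue for $n=4$ or $5$. In those dimensions, arbitrary duplicial structures are described by Theorem~\ref{thm:general}, and functorial ones by Theorem~\ref{thm:functorial}.
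\end{remark}

\end{document}
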